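\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NK}{\operatorname{NK}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
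\newcommand{\Kt}{\widetilde{K}}

\title{$K$-regularity of rings of unbounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a tracial von Neumann algebra becomes $K$-regular once its square-integrable operators are adjoined. In particular, its algebra of affiliated operators is $K$-regular. The same method applies to von Neumann regular rank rings over uncountable fields and to bounded products of matrix algebras over nonarchimedean fields with infinite residue field. As an application, we obtain stable forms of the theorems of Quillen and Suslin with degree bounds that do not depend on the size of the matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A ring $R$ is \emph{$K$-regular} if the map $K(R)\to K(R[t_1,\dots,t_p])$ of nonconnective algebraic $K$-theory spectra is an equivalence for every $p$. Regular noetherian rings have this property. The rings of analysis are rarely noetherian, but Rosenberg \cite{Ros97,Ros05} raised the question of whether C*-algebras have it as well.

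The answer is positive at two extremes. For commutative C*-algebras it is due to Corti\~nas--Thom \cite{CT12}. Aoki \cite{Aok26} extended this to continuous functions with values in any local division ring. Those proofs rest on algebraic geometry. For stable C*-algebras \cite{Ros97} and properly infinite ones \cite{CP14}, the proofs rest on the possibility of repeating an operator infinitely often. Neither tool is available for an algebra that has a trace and contains matrices of unbounded size, such as a $\mathrm{II}_1$ factor.

We introduce a method that works in this intermediate range. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\U(M)$ be its algebra of affiliated operators. Our main result is the following:

\begin{Theorem}\label{A}
Every subring of $\U(M)$ that contains $L^2(M,\tau)$ is $K$-regular.
\end{Theorem}

The method also gives two algebraic results. A \emph{rank ring} is a von Neumann regular ring with an additive real-valued dimension function on finitely generated projective modules that is positive on nonzero modules; see \cite{Goo91}.

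\begin{Theorem}\label{B}
Let $(R_i)_i$ be a family of rank rings, each of which is an algebra over an uncountable field. Then $\prod_iR_i$ is $K$-regular.
\end{Theorem}

\begin{Theorem}\label{C}
Let $(V_i)_i$ be a family of valuation rings with infinite residue fields, $(n_i)_i$ a family of positive integers, and $S\subset\prod_iV_i$ a multiplicative subset. Then $S^{-1}\prod_i\Mat_{n_i}(V_i)$ is $K$-regular.
\end{Theorem}

We comment on the scope of these statements.

\begin{remark}
Theorem \ref{A} falls short of Rosenberg's question: we do not prove that $M$ itself is $K$-regular. What it says about $M$ is that every class in $K_n(M[t_1,\dots,t_p])$ becomes constant once coefficients in $L^q(M,\tau)$ are allowed for small $q>0$. Example \ref{sharp} shows where the proof breaks down for bounded operators.
\end{remark}

\begin{remark}
Theorem \ref{A} applies to the ring $\bigcup_{q>0}L^q(M,\tau)$, to the Haagerup--Schultz algebra of log-integrable operators \cite{HS07}, and to $\U(M)$. Theorem \ref{B} covers $\U(M)$ for an arbitrary finite von Neumann algebra, since this is a product of algebras $\U(M_i)$ with $M_i$ tracial. It also covers every von Neumann regular $\CC$-subalgebra of such a $\U(M_i)$, for instance the $*$-regular closure of a complex group algebra.
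\end{remark}

\begin{remark}
Let $F$ be a nontrivially valued nonarchimedean field with infinite residue field, such as $\CC_p$. Take every $V_i$ to be its ring of integers, and let $S$ be generated by a nonzero element of absolute value $<1$. Then Theorem \ref{C} says that the Banach algebra of bounded sequences in $\prod_i\Mat_{n_i}(F)$ is $K$-regular. This is the nonarchimedean counterpart of Rosenberg's question for atomic finite von Neumann algebras.
\end{remark}

\begin{remark}
For a regular coherent ring, invariance under \emph{one} variable in \emph{positive} degrees is classical \cite{Ger74,Wal78}. That argument cannot be iterated, because coherence is not inherited by polynomial rings. It also says nothing in negative degrees, where abelian categories can behave badly \cite{Nee21}. Our results concern all degrees and any number of variables. For commutative semihereditary rings they were known \cite{KM21,BS22}. The groups $K_0$ and $K_1$ of $\U(M)$ are studied in \cite{Rei01}.
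\end{remark}

\subsection{Methods}

In the commutative case one kills a class by blowing up until certain modules become flat \cite{KST18,Aok26}. We cannot blow up our coefficient ring. Instead we create auxiliary commuting variables $z_1,\dots,z_d$ and obtain flatness by choosing a general point in those variables.

The proof has three steps. First, we turn a nonconstant class over $R[t_1,\dots,t_p]$ into a class
\[
\xi\in\NK_m(R[z_1^{\pm1},\dots,z_d^{\pm1}])\qquad\text{with }m\geq1.
\]
A residue computation shows that $\xi$ survives in the formal neighborhood of \emph{every} point. This holds for any ring, and it lets us choose the point after seeing $\xi$. Second, d\'evissage shows that $\xi$ dies in any formal neighborhood over which countably many prescribed matrices have projective kernels. Third, we find such a point. For Theorem \ref{A}, this comes from an estimate for the Laplacian of a regularized Fuglede--Kadison determinant.

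The first step is suggested by the formula of Corti\~nas--Haesemeyer--Walker--Weibel \cite{CHWW10} for commutative $\mathbf{Q}$-algebras, in which multiplication by $dz$ is visibly injective on $\NK$. Davis \cite{Dav08} gave a different reduction from several variables to one, using the Farrell--Jones conjecture. The Laplacian computation is the one behind the Brown measure; see \cite{HS07}. The use of eigenspaces in Lemma \ref{semi} is familiar from the theory of rank functions; compare \cite{Jai19}.

\subsection{Application: degree bounds}

By the theorem of Quillen and Suslin, an idempotent matrix over $k[t_1,\dots,t_p]$ is conjugate to a constant one. The degree bounds in effective versions such as \cite{CCD93} grow with the size of the matrix. We remove this dependence at the cost of a stabilization that is linear in the size:

\begin{Theorem}\label{D}
For all $p$ and $e$ there is an integer $D$ with the following property. Let $V$ be a valuation ring with infinite residue field, for example an infinite field, and let $n\geq1$. Write $V[t]=V[t_1,\dots,t_p]$.
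\begin{enumerate}
\item Let $E\in\Mat_n(V[t])$ be an idempotent of degree $\leq e$. Then for some $m\leq D$, the matrix $\diag(E,1_{mn},0_{mn})$ is conjugate to $\diag(E(0),1_{mn},0_{mn})$ by a matrix $g$ such that $g$ and $g^{-1}$ have degree $\leq D$.
\item Let $g\in\mathrm{GL}_n(V[t])$ be such that $g$ and $g^{-1}$ have degree $\leq e$. Then for some $m\leq D$, the matrix $\diag(g\,g(0)^{-1},1_{mn})$ is a product of at most $D$ block elementary matrices of degree $\leq D$, with blocks of size $n$.
\end{enumerate}
\end{Theorem}

\subsection*{Organization}

Section \ref{s:res} contains the residue computation and Section \ref{s:crit} the resulting criterion. Both concern arbitrary rings. We prove Theorem \ref{A} in Section \ref{s:op}, Theorems \ref{B} and \ref{C} in Section \ref{s:var}, and Theorem \ref{D} in Section \ref{s:deg}.

\subsection*{Conventions}

Rings are associative and unital, and modules are right modules. Polynomial and power series variables are central. We write $\Kt_n(R[t_1,\dots,t_p])$ for the kernel of evaluation at the origin, so that $\NK_n(R)=\Kt_n(R[t])$. Substitution of variables in a $K$-theory class is written as for functions. A central unit $u$ gives a natural operation $x\mapsto x\cdot\{u\}$ from $K_n$ to $K_{n+1}$, which is additive in $u$. The \emph{kernel} of an $a\times b$ matrix over $R$ is the kernel of the map $R^b\to R^a$.

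\section{Residues}\label{s:res}

\subsection{The residue map}

Let $C$ be a ring. The localization sequence for $C[[\e]]\to C((\e))$ has a boundary map from $K_{n+1}(C((\e)))$ to $K_n$ of the category of perfect $C[[\e]]$-complexes that become acyclic after inverting $\e$. That category is generated by $C[[\e]]/\e=C$, so its objects are perfect over $C$. Restriction of scalars therefore gives a map
\[
\Res\colon K_{n+1}(C((\e)))\to K_n(C).
\]
It does not change if $\e$ is multiplied by a central unit of $C[[\e]]$.

On classes coming from $C[\e^{\pm1}]$, it is the last map in the fundamental theorem \cite[III.4, V.8]{Wei13}, which is the exact sequence
\begin{equation}\label{fund}
0\to K_{n+1}(C)\to K_{n+1}(C[\e])\oplus K_{n+1}(C[\e^{-1}])\to K_{n+1}(C[\e^{\pm1}])\to K_n(C)\to0.
\end{equation}
We fix the sign so that $\Res(x\cdot\{\e\})=x$ for $x\in K_n(C)$. Note that \eqref{fund} implies that $K_*(C[\e])\to K_*(C[\e^{\pm1}])$ is injective.

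\begin{lemma}\label{recip}
Let $v\in C$ be a central unit and $y\in K_n(C[\e^{-1}])$. Then
\[
\Res(y\cdot\{v+\e\})=y|_{\e^{-1}=0}-y|_{\e^{-1}=-1/v}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{basic}
\Res(y\cdot\{\e\})=y|_{\e^{-1}=0}.
\end{equation}
Let $\Res_\infty\colon K_{n+1}(C[\e^{\pm1}])\to K_n(C)$ be the residue with respect to $u=\e^{-1}$. By \eqref{fund}, the maps $\Res$ and $\Res_\infty$ have the same kernel. They take opposite values on the complement $K_n(C)\cdot\{\e\}$ of that kernel. Hence $\Res=-\Res_\infty$ on $K_{n+1}(C[\e^{\pm1}])$.

Now pair $K(C[u])$ with the localization sequence for $\ZZ[u]\to\ZZ[u^{\pm1}]$, in which $\{u\}$ has boundary $[\ZZ[u]/u]$. This gives $\Res_\infty(y\cdot\{u\})=y|_{u=0}$, and \eqref{basic} follows.

Put $\eta=\e/(v+\e)$. Then $C[[\eta]]=C[[\e]]$, and both variables define the same residue map. Since $\eta^{-1}=1+v\e^{-1}$, we also have $C[\eta^{-1}]=C[\e^{-1}]$, and $\eta^{-1}=0$ means $\e^{-1}=-1/v$. The claim follows by applying \eqref{basic} to $\e$ and to $\eta$, as $\{v+\e\}=\{\e\}-\{\eta\}$.
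\end{proof}

\subsection{Detecting classes in a formal neighborhood}

\begin{proposition}\label{inj}
Let $B$ be a ring, $\lambda\in B$ a central unit, and $n\in\ZZ$.
\begin{enumerate}
\item The map $\NK_n(B)\to\NK_{n+1}(B[[\e]])$ given by $x\mapsto x\cdot\{\lambda+\e\}$ is injective.
\item For $p\geq2$, the substitution $t_p\mapsto(\lambda+\e)t_1$ induces an injection
\[
\Kt_n(B[t_1,\dots,t_p])\to\Kt_n(B[[\e]][t_1,\dots,t_{p-1}]).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), put $C=B[t]$ and consider the ring map $B[[\e]][t]\to C((\e))$ given by $t\mapsto t/\e$. It sends $x\cdot\{\lambda+\e\}$ to $y\cdot\{\lambda+\e\}$, where $y=x(t/\e)\in K_n(C[\e^{-1}])$. We have $y|_{\e^{-1}=0}=x(0)=0$. By Lemma \ref{recip}, the residue is $-x(-t/\lambda)$. Since $t\mapsto-t/\lambda$ is an automorphism of $C$, this vanishes only if $x$ does.

For (2), let $v$ be a new variable and put $C=B[v^{\pm1}][t_1,\dots,t_{p-1}]$. Consider the ring map $B[[\e]][t_1,\dots,t_{p-1}]\to C((\e))$ given by $t_i\mapsto t_i/\e^2$. The image of a class $x$ in $K_n(C((\e)))$ comes from
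\[
y=x\bigl(t_1/\e^2,\dots,t_{p-1}/\e^2,(\lambda+\e)t_1/\e^2\bigr)\in K_n(C[\e^{-1}]),
\]
and again $y|_{\e^{-1}=0}=0$.

Suppose that $x$ lies in the kernel of the map in (2). Then $y$ vanishes over $C((\e))$, so Lemma \ref{recip} gives $y|_{\e^{-1}=-1/v}=0$. After applying the automorphism $t_i\mapsto v^2t_i$ of $C$, this reads
\[
x(t_1,\dots,t_{p-1},(\lambda-v)t_1)=0\quad\text{in }K_n(C).
\]
So $x$ vanishes under the composite
\[
B[t_1,\dots,t_p]\to B[t_1^{\pm1},t_2,\dots,t_p]=B[t_1^{\pm1},t_2,\dots,t_{p-1}][v]\to C[t_1^{-1}],
\]
where $v=\lambda-t_p/t_1$. Each of the two arrows inverts a polynomial variable, so each is injective on $K_n$. Hence $x=0$.
\end{proof}

From now on, $z=(z_1,\dots,z_d)$ and $\e=(\e_1,\dots,\e_d)$ are tuples of variables. A \emph{point} over a ring $R$ is a $d$-tuple $\lambda$ of central units of $R$. It determines a \emph{Taylor map}
\[
R[z^{\pm1}]\to R[[\e]],\qquad z\mapsto\lambda+\e.
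\]

\begin{corollary}\label{detect}
Suppose that $R$ is not $K$-regular. Then there are $d\geq0$, $m\geq1$, and $\xi\in\NK_m(R[z^{\pm1}])$ such that the image of $\xi$ in $\NK_m(R[[\e]])$ is nonzero for the Taylor map at every point.
\end{corollary}

\begin{proof}
Take a nonzero class $x\in\Kt_n(R[t_1,\dots,t_p])$. Choose $r\geq0$ with $m=n+r\geq1$. Put $d=p-1+r$ and
\[
\xi=x(t,z_1t,\dots,z_{p-1}t)\cdot\{z_p\}\cdots\{z_d\}.
\]
The image of $\xi$ under a Taylor map is obtained from $x$ by applying (2) of Proposition \ref{inj} $p-1$ times and then (1) $r$ times. Each application adds one power series variable to the coefficient ring and is injective.
\end{proof}

\section{A criterion for $K$-regularity}\label{s:crit}

We say that a ring map $\Lambda\to\Lambda'$ \emph{has projective kernels} if every matrix over $\Lambda$, regarded as a matrix over $\Lambda'$, has a finitely generated projective kernel.

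We use the free abelian category of Adelman \cite{Ade73}. For a small additive category $\mathcal P$, this is a small abelian category $\mathcal A$ with an additive functor $\mathcal P\to\mathcal A$ and the following two properties. Every additive functor from $\mathcal P$ to an abelian category extends to an exact functor on $\mathcal A$. Every object of $\mathcal A$ is isomorphic to the image of $\ker f\to\coker g$ for some morphisms $g\colon P\to P'$ and $f\colon P'\to P''$ of $\mathcal P$, with kernel and cokernel formed in $\mathcal A$.

\begin{proposition}\label{dev}
If $\Lambda\to\Lambda'$ has projective kernels, then $\NK_m(\Lambda)\to\NK_m(\Lambda')$ is zero for every $m\geq1$.
\end{proposition}

\begin{proof}
For an exact category $\mathcal E$, let $\Nil(\mathcal E)$ be the exact category of its objects with a nilpotent endomorphism. Let $\mathcal P$ and $\mathcal P'$ be the categories of finitely generated projective modules over $\Lambda$ and $\Lambda'$. By \cite[V.8.1]{Wei13}, there is a natural isomorphism
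\[
\NK_m(\Lambda)\cong\ker\bigl(K_{m-1}(\Nil(\mathcal P))\to K_{m-1}(\mathcal P)\bigr).
\]

Let $\mathcal A$ be the free abelian category on $\mathcal P$, and let $\Phi$ be the exact functor extending $-\otimes_\Lambda\Lambda'$. Let $\mathcal H$ be the exact category of $\Lambda'$-modules that have a finite resolution by objects of $\mathcal P'$. We claim that $\Phi$ lands in $\mathcal H$. Suppose that $X$ is the image of $\ker f\to\coker g$. Writing primes for base change to $\Lambda'$, we have an exact sequence
\[
0\to\ker g'\to\ker f'g'\xrightarrow{g'}\ker f'\to\Phi(X)\to0.
\]
Each of the three kernels is a direct summand of the kernel over $\Lambda'$ of a matrix over $\Lambda$. So each lies in $\mathcal P'$, which proves the claim.

Consequently, the functor $\Nil(\mathcal P)\to\Nil(\mathcal H)$ factors through $\Nil(\mathcal A)$, compatibly with the forgetful functors. By Quillen's d\'evissage theorem \cite{Qui73}, the map $K_{m-1}(\Nil(\mathcal A))\to K_{m-1}(\mathcal A)$ is an isomorphism. Therefore $\NK_m(\Lambda)$ maps to zero in $K_{m-1}(\Nil(\mathcal H))$.

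Finally, every object of $\Nil(\mathcal H)$ is a quotient of one of the form $(P[t]/t^r,t)$ with $P\in\mathcal P'$. So $K_{m-1}(\Nil(\mathcal P'))\to K_{m-1}(\Nil(\mathcal H))$ is an isomorphism by the resolution theorem.
\end{proof}

\begin{theorem}\label{crit}
Let $R$ be a ring. Suppose that for every $d$ and every countable set of matrices over $R[z_1,\dots,z_d]$, there is a point $\lambda$ such that $T(\lambda+\e)$ has a finitely generated projective kernel over $R[[\e]]$ for every $T$ in the set. Then $R$ is $K$-regular.
\end{theorem}

\begin{proof}
Suppose not, and take $\xi$ as in Corollary \ref{detect}. Since $K$-theory commutes with filtered colimits, $\xi$ comes from $\Lambda=R_0[z^{\pm1}]$ for a countable subring $R_0\subset R$. Choose $\lambda$ for the set of all matrices over $R_0[z]$. Every matrix over $\Lambda$ is a monomial multiple of one of these, and monomials become units in $R[[\e]]$. Hence the Taylor map $\Lambda\to R[[\e]]$ has projective kernels. By Proposition \ref{dev} it kills $\xi$, a contradiction.
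\end{proof}

\section{Kernels of polynomial families of operators}\label{s:op}

In this section, $(M,\tau)$ is a tracial von Neumann algebra and $L$ is a ring with
\[
M\subset L^2(M,\tau)\subset L\subset\U(M).
\]
We extend $\tau$ to matrices by summing over the diagonal. For an $a\times b$ matrix $T$ over $M$, let $p\in\Mat_b(M)$ be its kernel projection. A vector $v\in\U(M)^b$ satisfies $Tv=0$ if and only if $pv=v$; see \cite[Chapter 8]{Luc02}. In particular, the kernel of $T$ over $L$ is the projective module $pL^b$. (An exponent $b$ on a ring always denotes columns of length $b$.)

\subsection{The first-order estimate}

The following is the analytic input of this paper:

\begin{proposition}\label{sard}
Let $T$ be an $a\times b$ matrix over $M[z_1,\dots,z_d]$, and let $1\leq i\leq d$. Write $p(\lambda)$ for the kernel projection of $T(\lambda)$. For Lebesgue almost every $\lambda\in\CC^d$, there is a matrix $G\in\Mat_b(L^2(M,\tau))$ such that
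\[
T(\lambda)G+(\partial_iT)(\lambda)\,p(\lambda)=0.
\]
\end{proposition}

\begin{proof}
Write $T'=\partial_iT$. For $\delta>0$, define the following functions of $\lambda$:
\[
A_\delta=T^*T+\delta,\qquad B_\delta=TT^*+\delta,\qquad h_\delta=\tau(p\,T'^*B_\delta^{-1}T'p).
\]
At each point, $p$ is the strong limit of $\delta A_\delta^{-1}$ as $\delta\to0$, so $h_\delta$ is a Borel function. It increases as $\delta$ decreases. Put $h=\sup_\delta h_\delta$.

We first show that $h$ is finite almost everywhere. By Fubini's theorem, we may fix all coordinates except the $i$th, which we call $w$. Let $e$ bound the degree of $T$. Consider the smooth function $\varphi_\delta(w)=\tau(\log A_\delta(w))$. Since $T$ is holomorphic, we have $\partial\varphi_\delta=\tau(A_\delta^{-1}T^*T')$. Using the identity $1-TA_\delta^{-1}T^*=\delta B_\delta^{-1}$, we obtain
\begin{align*}
\bar\partial\partial\varphi_\delta
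&=\tau(A_\delta^{-1}T'^*T')-\tau(A_\delta^{-1}T'^*TA_\delta^{-1}T^*T')\\
&=\tau(\delta A_\delta^{-1}\cdot T'^*B_\delta^{-1}T')\ \geq\ h_\delta.
\end{align*}
The inequality holds because $\delta A_\delta^{-1}\geq p$ and $T'^*B_\delta^{-1}T'\geq0$.

Thus $\varphi_\delta$ is subharmonic. Its mean over the circle $|w|=r$ is a convex function of $\log r$, with slope $\frac1{2\pi}\int_{|w|<r}\Delta\varphi_\delta$. Since $\varphi_\delta(w)\leq2be\log|w|+O(1)$ as $|w|\to\infty$, this slope never exceeds $2be$. As $\Delta=4\bar\partial\partial$, we conclude that
\[
\int_{\CC}h_\delta\leq\pi be.
\]
The bound does not depend on $\delta$. By monotone convergence, $h$ is integrable in $w$, and so finite almost everywhere.

Now fix a point with $h<\infty$. Put $X=T'p$ and $G_\delta=-T^*B_\delta^{-1}X$. Then
\[
\|G_\delta\|_2^2=\tau(X^*B_\delta^{-1}TT^*B_\delta^{-1}X)\leq h,
\qquad
\|TG_\delta+X\|_2^2=\|\delta B_\delta^{-1}X\|_2^2\leq\delta h.
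\]
Any weak limit point $G$ of $G_\delta$ as $\delta\to0$ satisfies $TG+X=0$.
\end{proof}

\subsection{Higher orders}

No further estimate is needed, because the jets of a polynomial matrix are again polynomial matrices. Put
\[
O_m=\CC[\e_1,\dots,\e_d]/(\e_1^{m+1},\dots,\e_d^{m+1}).
\]

\begin{lemma}\label{jets}
Let $T$ be an $a\times b$ matrix over $M[z]$. For $\lambda\in\CC^d$, let $N_m$ be the kernel of $T(\lambda+\e)$ on $L^b\otimes_{\CC}O_m$. Then for almost every $\lambda$, the map $N_m\to N_0$ is surjective for all $m$.
\end{lemma}

\begin{proof}
For a word $I=(i_1,\dots,i_r)$ in $\{1,\dots,d\}$, put
\[
W_I=\CC[\eta_1,\dots,\eta_r]/(\eta_1^2,\dots,\eta_r^2),\qquad
T_I(z)=T(z+\eta_1u_{i_1}+\dots+\eta_ru_{i_r}),
\]
where $u_1,\dots,u_d$ is the standard basis of $\CC^d$. By choosing a basis of $W_I$, we regard $T_I$ as a matrix over $M[z]$. There are countably many words. So for almost every $\lambda$, the conclusion of Proposition \ref{sard} holds for all $T_I$ and all $i$. Fix such a $\lambda$.

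Let $v\in L^b\otimes W_I$ lie in the kernel of $T_I(\lambda)$, and let $G$ be the matrix provided for $T_I$ and $i$. The entries of $G$ lie in $L$, and
\[
T_{(I,i)}(\lambda)=T_I(\lambda)+\eta_{r+1}(\partial_iT_I)(\lambda).
\]
Hence $v+\eta_{r+1}Gv$ lies in the kernel of $T_{(I,i)}(\lambda)$. By induction, every element of $N_0$ lifts to the kernel of $T_I(\lambda)$ for every $I$.

Take a word $I$ in which each letter occurs exactly $m$ times. The product $\Gamma$ of $d$ symmetric groups on $m$ letters permutes the variables $\eta_j$ that belong to the same letter, and it fixes $T_I(\lambda)$. The invariant subalgebra $W_I^\Gamma$ is identified with $O_m$ by $\e_i=\sum_{i_j=i}\eta_j$. Averaging a lift over $\Gamma$ therefore gives a lift to $N_m$.
\end{proof}

\begin{lemma}\label{formal}
Suppose that $\lambda$ satisfies the conclusion of Lemma \ref{jets}. Then the kernel of $T(\lambda+\e)$ over $L[[\e]]$ is isomorphic to $N_0\otimes_LL[[\e]]$.
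\end{lemma}

\begin{proof}
Recall that $N_0=p(\lambda)L^b$ is finitely generated projective. So $N_m\to N_0$ has an $L$-linear section. Any such section induces a map $N_0\otimes O_m\to N_m$, which we claim is bijective. Filter both sides by the order of vanishing in $\e$. The map preserves terms of lowest order, so it is injective. The terms of lowest order of any element of $N_m$ have coefficients in $N_0$, so it is surjective by descending induction on the order.

A section for $m+1$ reduces to a section for $m$. The claim therefore shows that $N_{m+1}\to N_m$ is surjective. By the projectivity of $N_0$, we can then choose the sections compatibly in $m$. The kernel in question is
\[
\varprojlim_mN_m\cong\varprojlim_mN_0\otimes O_m=N_0\otimes_LL[[\e]].\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{A}]
Let $T=\sum_\alpha T_\alpha z^\alpha$ be an $a\times b$ matrix over $L[z]$. Put
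\[
s=\Bigl(1+\sum_\alpha T_\alpha T_\alpha^*\Bigr)^{-1}.
\]
Then $s\in\Mat_a(M)$ is invertible over $\U(M)$, and $sT$ has coefficients in $M$. Since $s$ acts injectively on $L[[\e]]^a$, the matrices $T(\lambda+\e)$ and $sT(\lambda+\e)$ have the same kernel over $L[[\e]]$. By Lemmas \ref{jets} and \ref{formal}, this kernel is finitely generated projective for almost every $\lambda\in(\CC^\times)^d$. A countable union of null sets is null, so the hypothesis of Theorem \ref{crit} holds.
\end{proof}

\begin{example}
Let $H$ be a compact Lie group. Its convolution algebra of distributions is the algebra of families $(a_\pi)\in\prod_\pi\Mat_{\dim\pi}(\CC)$ whose norms grow at most polynomially in the Casimir eigenvalue $c_\pi\geq0$. Give the group von Neumann algebra of $H$ the trace whose weight at $\pi$ is proportional to $(1+c_\pi)^{-r}$, for large $r$. Then this convolution algebra is $\bigcup_{q>0}L^q$, so it is $K$-regular.
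\end{example}

\begin{example}\label{sharp}
In Proposition \ref{sard} we cannot require $G$ to be bounded. Let $M$ be a $\mathrm{II}_1$ factor, and embed in it the algebra of essentially bounded functions of $((\alpha,\beta),\gamma)\in S^3\times(0,1]$, where $S^3\subset\CC^2$. For the row $T(z)=(\alpha z-\beta,\ \gamma)$, the minimal solution $G$ at $\lambda$ has pointwise norm
\[
\frac{|\alpha|\gamma}{|\alpha\lambda-\beta|^2+\gamma^2}.
\]
This is essentially unbounded for every $\lambda\in\CC$. So a proof for $M$ itself would need something beyond the choice of a general point.
\end{example}

\section{Variants}\label{s:var}

\subsection{Rank rings}

Let $R$ be a rank ring over an uncountable field $k$, with dimension function $\dim$. The kernel and the image of a map between finitely generated projective $R$-modules are direct summands. We write $\rk$ for the dimension of the image.

\begin{lemma}\label{semi}
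Let $T$ be a matrix over $R[s]$ and $s_0\in k$. Then $\rk T(s)\geq\rk T(s_0)$ for all but countably many $s\in k$.
\end{lemma}

\begin{proof}
We may assume that $s_0=0$. Decompose the source and the target so that $T(0)=\diag(1_P,0)$. The upper left block of $T(s)$ is then an endomorphism $A(s)=1+sA_1+\dots+s^eA_e$ of $P$, where we may take $e\geq1$. We have $\rk T(s)\geq\dim P-\dim\ker A(s)$.

Define an endomorphism $C$ of $P^e$ by
\[
C(v_0,\dots,v_{e-1})=\Bigl(-\sum_{j=1}^eA_jv_{j-1},\ v_0,\dots,v_{e-2}\Bigr).
\]
For $s\neq0$, the map $v\mapsto(v,sv,\dots,s^{e-1}v)$ embeds $\ker A(s)$ in the eigenspace of $C$ for the eigenvalue $s^{-1}$. Eigenspaces for distinct eigenvalues are independent, so $\sum_s\dim\ker A(s)\leq e\dim P$. Only countably many terms of this sum can be nonzero.
\end{proof}

\begin{lemma}\label{max}
For any countable set of matrices over $R[z_1,\dots,z_d]$, there is $\lambda\in(k^\times)^d$ at which each of them attains the supremum of its ranks over $k^d$. For such a $\lambda$ and each $T$ in the set, $T(\lambda+\e)$ is obtained from $T(\lambda)$ by multiplying on both sides by invertible matrices over $R[[\e]]$.
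\end{lemma}

\begin{proof}
For each matrix, choose a sequence of elements of $k^d$ along which its rank tends to the supremum. By Lemma \ref{semi}, we can replace the first coordinates of all these elements by a common $\lambda_1\in k^\times$ without decreasing any of the ranks. Repeating this for the other coordinates gives $\lambda$.

Decompose the source and the target so that $T(\lambda)=\diag(1_P,0)$. The upper left block of $T(\lambda+\e)$ is invertible. So row and column operations bring $T(\lambda+\e)$ to the form $\diag(1_P,\Delta(\e))$. We show that $\Delta=0$.

Fix $m\geq1$ and distinct $c_1,\dots,c_m\in k$. Put $f(X)=\prod_j(X-c_js)$ and
\[
W=k[s][\e_1,\dots,\e_d]/(f(\e_1),\dots,f(\e_d)).
\]
This is a free $k[s]$-module of rank $m^d$. So $T(\lambda+\e)$, acting on columns over $R\otimes_kW$, is a matrix $\widehat T$ over $R[s]$. For $s\neq0$, the fiber of $W$ is a product of $m^d$ copies of $k$. The maximality of $\lambda$ then gives $\rk\widehat T(s)\leq m^d\dim P$. By Lemma \ref{semi}, the same bound holds at $s=0$.

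On the other hand, $\rk\widehat T(0)$ is the sum of $m^d\dim P$ and the rank of $\Delta$ modulo $(\e_1^m,\dots,\e_d^m)$. Hence $\Delta$ vanishes modulo this ideal. As $m$ was arbitrary, $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $R=\prod_iR_i$, so that $R[[\e]]=\prod_iR_i[[\e]]$. Given a countable set of matrices over $R[z]$, apply Lemma \ref{max} in each factor. The resulting tuples assemble to a point $\lambda$ over $R$.

Let $T$ be a matrix in the set, with $b$ columns. In each factor, the kernel of $T(\lambda+\e)$ is the image of an idempotent $b\times b$ matrix. The same is therefore true over $R[[\e]]$, and Theorem \ref{crit} applies.
\end{proof}

\subsection{Valuation rings}

Here the residue fields may be countable, so we argue with the class $\xi$ directly.

\begin{proof}[Proof of Theorem \ref{C}]
Put $R=S^{-1}\prod_i\Mat_{n_i}(V_i)$. Suppose that $R$ is not $K$-regular, and take $\xi\in\NK_m(R[z^{\pm1}])$ as in Corollary \ref{detect}.

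Call a polynomial over $V_i$ \emph{primitive} if it has nonzero image over the residue field. Let $W_i$ be the localization of $V_i[z]$ at the primitive polynomials. This is the valuation ring of the Gauss valuation, and the variables $z_j$ are units in it. Put
\[
R'=S^{-1}\prod_i\Mat_{n_i}(W_i).
\]
The kernel of a matrix over a valuation ring is a direct summand. This property passes to matrix rings, products, and central localizations. So the identity of $R'$ has projective kernels, and $\NK_m(R')=0$ by Proposition \ref{dev}.

The ring $R'$ is the filtered colimit of the rings
\[
R_g=S^{-1}\prod_i\Mat_{n_i}(V_i[z^{\pm1},g_i^{-1}]),
\]
where $g=(g_i)_i$ runs over families of primitive polynomials. Hence $\xi$ vanishes in $\NK_m(R_g)$ for some $g$. Since the residue field of $V_i$ is infinite, there is $\lambda_i\in(V_i^\times)^d$ such that $g_i(\lambda_i)$ is a unit. The Taylor map $R[z^{\pm1}]\to R[[\e]]$ at the point $(\lambda_i)_i$ then factors through $R_g$. So it kills $\xi$, a contradiction.
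\end{proof}

\section{Degree bounds}\label{s:deg}

\begin{proof}[Proof of Theorem \ref{D}]
It suffices to find a bound for each assertion separately.

Suppose that there is no bound for (1). For each $D$, choose a counterexample $(V_D,n_D,E_D)$, and put $R=\prod_D\Mat_{n_D}(V_D)$. Since the degrees of the $E_D$ are at most $e$, they assemble to an idempotent $E\in R[t_1,\dots,t_p]$. By Theorem \ref{C}, the idempotents $E$ and $E(0)$ have the same class in $K_0(R[t_1,\dots,t_p])$. So for some $m$, the matrices $\diag(E,1_m,0_m)$ and $\diag(E(0),1_m,0_m)$ are conjugate by an invertible matrix $g$ over $R[t_1,\dots,t_p]$. Take $D$ larger than $m$ and larger than the degrees of $g$ and $g^{-1}$. Projecting to the $D$th factor contradicts the choice of $E_D$.

For (2), a sequence of counterexamples assembles in the same way to a unit $g$ of $R[t_1,\dots,t_p]$. By Theorem \ref{C}, the class of $g\,g(0)^{-1}$ in $K_1(R[t_1,\dots,t_p])$ is trivial. So $\diag(g\,g(0)^{-1},1_m)$ is a product of finitely many elementary matrices for some $m$. Projecting to the $D$th factor for large $D$ again gives a contradiction.
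\end{proof}

\begin{thebibliography}{CHWW10}

\bibitem[Ade73]{Ade73} M.~Adelman, \emph{Abelian categories over additive ones}, J. Pure Appl. Algebra 3 (1973), 103--117.

\bibitem[Aok26]{Aok26} K.~Aoki, \emph{$K$-theory of rings of continuous functions}, Camb. J. Math. 14 (2026), 243--283; arXiv:2402.05257.

\bibitem[BS22]{BS22} P.~Banerjee and V.~Sadhu, \emph{$K$-theory of Pr\"ufer domains}, Arch. Math. 118 (2022).

\bibitem[CCD+93]{CCD93} L.~Caniglia, G.~Corti\~nas, S.~Dan\'on, J.~Heintz, T.~Krick, and P.~Solern\'o, \emph{Algorithmic aspects of Suslin's proof of Serre's conjecture}, Comput. Complexity 3 (1993), 31--55.

\bibitem[CHWW10]{CHWW10} G.~Corti\~nas, C.~Haesemeyer, M.~E.~Walker, and C.~Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181 (2010), 421--448.

\bibitem[CP14]{CP14} G.~Corti\~nas and N.~C.~Phillips, \emph{Algebraic $K$-theory and properly infinite C*-algebras}, arXiv:1402.3197.

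\bibitem[CT12]{CT12} G.~Corti\~nas and A.~Thom, \emph{Algebraic geometry of topological spaces I}, Acta Math. 209 (2012), 83--131.

\bibitem[Dav08]{Dav08} J.~F.~Davis, \emph{Some remarks on Nil groups in algebraic $K$-theory}, arXiv:0803.1641.

\bibitem[Ger74]{Ger74} S.~M.~Gersten, \emph{$K$-theory of free rings}, Comm. Algebra 1 (1974), 39--64.

\bibitem[Goo91]{Goo91} K.~R.~Goodearl, \emph{Von Neumann regular rings}, 2nd ed., Krieger, 1991.

\bibitem[HS07]{HS07} U.~Haagerup and H.~Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. 100 (2007), 209--263.

\bibitem[Jai19]{Jai19} A.~Jaikin-Zapirain, \emph{The base change in the Atiyah and the L\"uck approximation conjectures}, Geom. Funct. Anal. 29 (2019), 464--538.

\bibitem[KM21]{KM21} S.~Kelly and M.~Morrow, \emph{$K$-theory of valuation rings}, Compos. Math. 157 (2021), 1121--1142.

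\bibitem[KST18]{KST18} M.~Kerz, F.~Strunk, and G.~Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. 211 (2018), 523--577.

\bibitem[L\"uc02]{Luc02} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Nee21]{Nee21} A.~Neeman, \emph{A counterexample to vanishing conjectures for negative $K$-theory}, Invent. Math. 225 (2021), 427--452.

\bibitem[Qui73]{Qui73} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Rei01]{Rei01} H.~Reich, \emph{On the $K$- and $L$-theory of the algebra of operators affiliated to a finite von Neumann algebra}, $K$-Theory 24 (2001), 303--326.

\bibitem[Ros97]{Ros97} J.~Rosenberg, \emph{The algebraic $K$-theory of operator algebras}, $K$-Theory 12 (1997), 75--99.

\bibitem[Ros05]{Ros05} J.~Rosenberg, \emph{Comparison between algebraic and topological $K$-theory for Banach algebras and C*-algebras}, Handbook of $K$-theory, Springer, 2005, 843--874.

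\bibitem[Wal78]{Wal78} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978), 135--256.

\bibitem[Wei13]{Wei13} C.~Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
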